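# The reflection theorem without fullness, and the characterisation of Kan-injectivity classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every iso-full subcategory of a locally λ-presentable category that is closed under limits and λ-filtered colimits is reflective and locally λ-presentable. Makkai and Pitts proved this for λ = ℵ₀ in 1987, and Adámek and Rosický posed the general case as an open problem. Our proof uses no large cardinals and works for ∞-categories, where it removes the fullness hypothesis from the reflection theorem of Ragimov and Schlank. We also show that such subcategories need not be closed under κ-elementary subobjects for any κ, answering a second problem of Adámek and Rosický. As an application we characterise Kan-injectivity classes in presentable (∞,2)-categories by closure properties, and settle the characterisation problem of Adámek, Sousa and Velebil.

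## 1. Introduction

### Conventions

Throughout, λ is an infinite regular cardinal. We say "λ-presentable category" for a locally λ-presentable category or ∞-category, and call its λ-presentable objects *λ-compact*.

A subcategory $L\subseteq K$ is *iso-full* if it contains every isomorphism of $K$ between objects of $L$. We always take iso-full subcategories to be replete, which changes nothing up to equivalence. For ∞-categories this is the usual invariant notion of subcategory: $L\to K$ is an inclusion of path components on the space of objects and on each mapping space. A diagram lies in $L$ if and only if its vertices and edges do.

We say that $L$ is *closed under* a type of limit if it has these limits and the inclusion preserves them. Equivalently, the limit cone in $K$ of each such diagram in $L$ lies in $L$, and a morphism from an object of $L$ to the limit lies in $L$ whenever its components do. Closure under colimits is dual. We call $L$ *reflective* if the inclusion has a left adjoint.

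Iso-full subcategories describe structure that is unique when it exists but is not automatically preserved by morphisms. Examples are joins in posets, colimits in categories, and Kan extensions in general.

### Previous results

Let $K$ be λ-presentable, and let $L\subseteq K$ be iso-full and closed under limits and λ-filtered colimits. Then $L$ was known to be reflective in the following cases.

- $K$ is an ordinary category and λ = ℵ₀ (Makkai–Pitts [MP]).
- $L$ is full (Adámek–Rosický [AR89] for ordinary categories, Ragimov–Schlank [RS] for ∞-categories).
- $K$ is ordinary and $L$ is also closed under κ-elementary subobjects for some κ, with respect to some full reflective embedding of $K$ in a category of structures (Adámek–Rosický [AR15, Theorem 4.1]).

The open problem of [AR15, §1] asks whether $L$ is always reflective. The authors report that the ultrafilters needed for a direct extension of the Makkai–Pitts proof do not exist. They show that iso-fullness cannot be omitted. After their Theorem 4.1 they pose a second problem: is every reflective $L$ as above closed under κ-elementary subobjects for some κ? For λ = ℵ₀ this closure holds, and it is a main step in [MP].

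Adámek, Sousa and Velebil [ASV] studied the iso-full subcategory $\mathrm{LInj}(H)$ of objects and morphisms that are left Kan-injective with respect to a set $H$ of morphisms in an order-enriched category. They proved that it is reflective, and Di Liberti, Lobbia and Sousa [DLS] extended this to 2-categories. The problem in [ASV, §9] asks for a converse. In a locally presentable order-enriched category, is every inserter-ideal, accessibly embedded subcategory closed under weighted limits of the form $\mathrm{LInj}(H)$?

### New results

**Theorem A.** *Let $K$ be a λ-presentable category or ∞-category. Every iso-full subcategory $L\subseteq K$ closed under limits and λ-filtered colimits is reflective and λ-presentable.*

By the adjoint functor theorem, it follows that an iso-full subcategory of a presentable category is presentable and reflective if and only if it is closed under limits and sufficiently filtered colimits.

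The second problem has a negative answer, so Theorem A cannot be reached through closure under elementary subobjects.

**Theorem B.** *There are a finitary variety $K$ and an iso-full subcategory $L\subseteq K$, closed under limits and ℵ₁-filtered colimits, with the following property. For every cardinal κ, every signature Σ and every right adjoint $E:K\to\mathrm{Str}\,\Sigma$, there is a morphism $m:A\to B$ such that $B\in L$ and $Em$ is a κ-elementary embedding, but $A\notin L$.*

The next two theorems settle the problem of [ASV]. The terms are defined in Section 5.

**Theorem C.** *Let λ be uncountable, and let $K$ be a λ-presentable order-enriched category, 2-category or (∞,2)-category. For an iso-full subcategory $L$ the following are equivalent.*

1. *$L=\mathrm{LInj}(H)$ for a set $H$ of morphisms between λ-compact objects.*
2. *$L$ is closed under limits and λ-filtered colimits, is inserter-ideal, and is closed under coprojections.*

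**Theorem D.** *There is an inserter-ideal subcategory of $\mathsf{Pos}$, closed under weighted limits and ℵ₁-filtered colimits, which is not $\mathrm{LInj}(H)$ for any class $H$.*

Thus the answer to the problem as posed is no, and closure under coprojections is exactly the missing condition. For ordinary categories with discrete hom-sets, Theorem C is the characterisation of λ-orthogonality classes by Hébert and Rosický [HR]. Already that case fails for λ = ℵ₀ [HAR].

### The idea of Theorem A

Given $B\in L$, we must find small objects $A$ with morphisms $A\to B$ in $L$. Instead of taking an elementary substructure of $B$, we apply a Löwenheim–Skolem argument to the *category of sets in which $B$ takes its values*. This produces a small $A\subseteq B$ whose iterated reduced powers are isomorphic to λ-filtered colimits of powers of $B$. They therefore lie in $L$, and $A$ is their limit. The combination of reduced powers with iso-fullness follows the use of ultrapowers in [MP].

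Readers interested only in ordinary categories can replace Kan complexes by sets in Sections 2 and 3.

## 2. Descent along reduced powers

Let λ be uncountable and let $I$ be a λ-directed poset. "For almost all $i$" means for all $i$ above some $i_0$. For sets $Z_i$ defined for almost all $i$, put
$$\textstyle\prod^*_i Z_i=\operatorname{colim}_{i_0}\prod_{i\ge i_0}Z_i .$$
This construction commutes with λ-small limits, since products and λ-filtered colimits do.

Write $RZ=\prod_i^*Z$, and let $d:Z\to RZ$ be the diagonal. Applied degreewise, $R$ preserves Kan complexes. The objects $W^n=R^{n+1}Z$ for $n\ge-1$, with the cofaces
$$\delta^j=R^j\,d\,R^{n-j}:W^{n-1}\to W^n\qquad(0\le j\le n),$$
form a coaugmented semicosimplicial object. Here $\delta^0=d$ and $\delta^{j+1}=R(\delta^j)$.

**Lemma 2.1.** *For every Kan complex $Z$, the map $Z\to\operatorname{holim}_{n\ge0}R^{n+1}Z$ is a weak equivalence.*

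For a set $Z$ this says that $Z\to RZ\rightrightarrows R^2Z$ is an equaliser. That case is immediate: $d$ is injective, and if the two maps agree on $[f]$, then $[f]=d(f(i))$ for almost all $i$.

*Proof.* The homotopy limit is the Kan complex $\mathrm{Tot}\,W$ whose $m$-simplices are the families $x^n:\Delta^n\times\Delta^m\to W^n$, $n\geq 0$, compatible with cofaces. Let $e_n:Z\to W^n$ be the coaugmentations and $c:Z\to\mathrm{Tot}\,W$ the induced map. Suppose given $x:\Delta^m\to\mathrm{Tot}\,W$ and $z:\partial\Delta^m\to Z$ with $x|_{\partial\Delta^m}=cz$. It suffices to extend $z$ to a map $y:\Delta^m\to Z$ such that $cy\simeq x$ relative to $\partial\Delta^m$.

Choose countable simplicial subsets $V^n\subseteq W^n$, $n\geq -1$, closed under cofaces and containing the images of $z$ and of all $x^n$. Represent each simplex $w$ of $V^n$, $n\ge0$, by an almost everywhere defined function $f_w$ with values in $W^{n-1}$. Each equation
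$$f_{\alpha^*w}(i)=\alpha^*f_w(i),\qquad f_{\delta^0w}(i)=w,\qquad f_{\delta^{j+1}w}(i)=\delta^jf_w(i),$$
where α is a simplicial operator, holds for almost all $i$. There are countably many equations, so a single $i$ satisfies them all. Evaluation at this $i$ gives simplicial maps $s:V^n\to W^{n-1}$ with
$$s\delta^0=\mathrm{id},\qquad s\delta^{j+1}=\delta^js.$$

Put $y^n=s\,x^{n+1}:\Delta^{n+1}\times\Delta^m\to W^n$ for $n\ge-1$, and let $y=y^{-1}$. For $n\geq 0$ we have
$$y^n(\delta^0\times1)=x^n,\qquad y^n(\delta^{j+1}\times1)=\delta^jy^{n-1}.$$
Define $q_n:\Delta^1\times\Delta^n\to\Delta^{n+1}$ by $(0,k)\mapsto0$ and $(1,k)\mapsto k+1$. Then $q_n(1\times\delta^j)=\delta^{j+1}q_{n-1}$. Hence the maps $y^n(q_n\times1)$ form a homotopy in $\mathrm{Tot}\,W$ from $cy$ to $x$.

Over $\partial\Delta^m$ we have $x^{n+1}=\delta^0e_nz\,\mathrm{pr}$, and so $y^n=e_nz\,\mathrm{pr}$. Thus $y$ extends $z$, and the homotopy is constant on the boundary. ∎

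## 3. Proof of Theorem A

Let $D$ be a small ordinary category and $\mathcal S$ the ∞-category of spaces. A *model* is a functor $B:D\times\Delta^{op}\to\mathsf{Set}$ whose value at each object of $D$ is a Kan complex. We use three standard facts (see [HTT, §4.2.4]).

- Every object of $\mathrm{Fun}(D,\mathcal S)$ is represented by a model.
- Products and filtered colimits of models represent the corresponding products and colimits in $\mathrm{Fun}(D,\mathcal S)$.
- Every object $X$ has a projectively cofibrant representative $\tilde X$, and every morphism from $X$ to a model $B$ is represented by a natural transformation $\tilde X\to B$.

We say that a model, or a map of models, lies in $L\subseteq\mathrm{Fun}(D,\mathcal S)$ if the object or morphism it represents does.

**Proposition 3.1.** *Let λ be uncountable, and let $L\subseteq\mathrm{Fun}(D,\mathcal S)$ be iso-full and closed under limits and λ-filtered colimits. Let $\mu=\mu^{<\lambda}$ be an infinite cardinal bounding the number of morphisms of $D$. Let $B$ be a model in $L$, and $S$ a set of at most μ simplices of $B$. Then $S$ is contained in a submodel $A\subseteq B$ with at most μ simplices such that the inclusion $A\to B$ lies in $L$.*

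*Proof.* Choose a small full subcategory $\mathcal C\subseteq\mathsf{Set}$ that contains a one-point set $1$ and all values of $B$, and is closed up to isomorphism under λ-small limits.

**Step 1.** *If $G:\mathcal C\to\mathsf{Set}$ preserves λ-small limits, then $GB$ is a model in $L$. For every natural transformation $\tau:G\to G'$ between such functors, $\tau B$ lies in $L$.*

The category $\mathrm{el}(G)$ of elements of $G$ has λ-small limits, so its opposite is λ-filtered. Writing $G$ as a colimit of representables gives
$$GB=\operatorname{colim}_{(X,x)\in\mathrm{el}(G)^{op}}B^X .$$
The powers $B^X$ lie in $L$. So do the transition maps, since their components are projections. Thus the colimit cocone lies in $L$.

The composite of $\tau B$ with the leg at $(X,x)$ is the leg of $G'B$ at $(X,\tau x)$. Hence $\tau B$ lies in $L$.

**Step 2.** *A small part of $\mathcal C$.*

An *item* is an object or morphism of $\mathcal C$. A *fact* is a true statement about items of one of these forms:

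- $f$ is a morphism $X\to Y$;
- $f=\mathrm{id}_X$;
- $h=gf$;
- a given family of items, indexed by the objects and morphisms of $J^{\triangleleft}$, is a limit cone. Here $J$ is a category with fewer than λ morphisms, and $J^{\triangleleft}$ is $J$ with a cone point adjoined.

Let $I$ be the λ-directed poset of sets of fewer than λ facts. We claim that any set of at most μ items is contained in a set $\mathcal C_0$ of at most μ items with the following property.

> **(P)** For each $i\in I$ there is a map $r_i$ from the items mentioned in $i$ to $\mathcal C_0$ which fixes those already in $\mathcal C_0$ and turns every member of $i$ into a fact.

Consider systems of fewer than λ conditions of the above forms, involving unknowns and parameters. Over a parameter set of size at most μ there are, up to renaming, at most $\mu^{<\lambda}=\mu$ systems. Adjoin to the parameter set one solution of each system that is solvable in $\mathcal C$. Repeat this λ times, taking unions at limit stages, and let $\mathcal C_0$ be the result. It has size at most μ, since $\lambda\le\mu$.

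By regularity of λ, every solvable system with parameters in $\mathcal C_0$ has a solution in $\mathcal C_0$. To obtain (P), replace the items of $i$ outside $\mathcal C_0$ by unknowns. This proves the claim.

Choose such a $\mathcal C_0$ containing $1$, all objects and morphisms in the image of the functor $B$, and the elements of $S$ viewed as maps out of $1$. By (P), $\mathcal C_0$ is closed under domains, codomains, identities and composition. It is therefore a category, through which $B$ factors.

Call a functor $E:\mathcal C_0\to\mathsf{Set}$ *admissible* if it sends each λ-small cone in $\mathcal C_0$ that is a limit cone in $\mathcal C$ to a limit cone. The inclusion $N:\mathcal C_0\to\mathsf{Set}$ is admissible. If $E$ is admissible, so is $RE$, where $R$ is the reduced power over $I$.

The subfunctor $E_0=\mathcal C_0(1,-)\subseteq N$ is also admissible. Indeed, a compatible family of points in $\mathcal C_0$ determines a unique point $x$ of the limit in $\mathcal C$. For suitable $i$, the point $r_ix$ has the same projections, so $x=r_ix\in\mathcal C_0$.

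Put
$$A=E_0B\subseteq NB=B .$$
Then $A$ contains $S$ and has at most μ simplices. A horn in $A$ has a filler in $B$, and (P) turns this into a filler in $A$. So $A$ is a model.

**Step 3.** *If $E$ is admissible, then $REB$ is a model in $L$. For every natural transformation τ between admissible functors, $R\tau B$ lies in $L$.*

For an object $X$ and a morphism $f$ of $\mathcal C$, define
$$\widehat E(X)=\textstyle\prod^*_iE(r_iX),\qquad \widehat E(f)=\prod^*_iE(r_if).$$
Each fact belongs to almost all $i$. The first three kinds of facts therefore show that $\widehat E:\mathcal C\to\mathsf{Set}$ is a well-defined functor.

For almost all $i$, the map $r_i$ sends a given λ-small limit cone of $\mathcal C$ to a limit cone of $\mathcal C$ lying in $\mathcal C_0$. The functor $E$ sends this to a limit cone of sets. Since $\prod^*$ commutes with λ-small limits, $\widehat E$ preserves λ-small limits.

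The construction $E\mapsto\widehat E$ is functorial. Since $r_i$ fixes the items of $\mathcal C_0$, we have $\widehat E|_{\mathcal C_0}\cong RE$, naturally in $E$. Hence $REB\cong\widehat EB$, naturally in $E$. The assertion follows from Step 1, because $L$ is iso-full and replete.

**Step 4.** *Conclusion.*

Consider the map of semicosimplicial objects
$$R^{\bullet+1}A\longrightarrow R^{\bullet+1}B\qquad(\bullet\ge0).$$
Its degree $n$ component lies in $L$, by Step 3 applied to $R^nE_0\to R^nN$.

Let $n\geq1$. For $j\ge1$, the coface $\delta^j:R^nA\to R^{n+1}A$ has the form $R\tau B$ with $\tau:R^{n-1}E_0\to R^nE_0$. It lies in $L$ by Step 3. The coface $\delta^0$ is the diagonal $Z\to RZ$ of the model $Z=R^nA$, which is in $L$. It is a diagonal into a power of $Z$, followed by a leg of a λ-filtered colimit of powers of $Z$. So it too lies in $L$. The same arguments apply to the cofaces for $B$.

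The whole map of diagrams thus lies in $L$, and hence so does its limit. By Lemma 2.1 this limit is $A\to B$. ∎

### Proof of Theorem A

*Reflectivity.* For this part we may enlarge λ, so assume it is uncountable. Let $K_\lambda$ be the full subcategory of λ-compact objects. The restricted Yoneda embedding $K\to\mathrm{Fun}(K_\lambda^{op},\mathcal S)$ preserves limits and λ-filtered colimits. Every small ∞-category is a localisation of a small ordinary category [BK]. We therefore obtain a fully faithful functor $K\to\mathrm{Fun}(D,\mathcal S)$, with $D$ ordinary, that preserves limits and λ-filtered colimits. It suffices to show that $L$ is reflective in $\mathrm{Fun}(D,\mathcal S)$.

Given an object $X$, choose an infinite $\mu=\mu^{<\lambda}$ bounding the sizes of $D$ and $\tilde X$. By Proposition 3.1, every morphism from $X$ to an object $B\in L$ factors as $X\to A\to B$, where $A$ has at most μ simplices and $A\to B$ lies in $L$. This is the solution set condition.

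A limit-preserving functor between locally small ∞-categories, with complete domain, has a left adjoint if it satisfies the solution set condition [NRS, Theorem 3.2.5]. For ordinary categories this is Freyd's theorem. So $L$ is reflective.

*Cocompleteness.* Let $p$ be a small diagram in $L$. The category $K_{p/}$ of cocones is presentable, and its limits and filtered colimits are computed in $K$. Hence $L_{p/}\subseteq K_{p/}$ is iso-full and closed under limits and λ-filtered colimits. By the first part it is reflective, so it has an initial object. That object is a colimit of $p$ in $L$.

*Presentability.* Return to the original λ, and let $F:K\to L$ be the left adjoint. The inclusion preserves λ-filtered colimits, so $FX$ is λ-compact for $X\in K_\lambda$. The inclusion is conservative, so these objects jointly detect equivalences.

Let $\mathcal G$ be their closure under λ-small colimits in $L$. The functor $\mathrm{Ind}_\lambda(\mathcal G)\to L$ is fully faithful and preserves colimits, and its right adjoint is conservative. It is therefore an equivalence. ∎

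## 4. Proof of Theorem B

We adapt the use of pairs of isomorphic well-orders in infinitary model theory, due to Malitz [Ma]. The new point is to make uniqueness of the isomorphism survive products.

Let $K$ be the variety of three-sorted algebras $(P,V,W)$ with a constant $0\in P$ and operations
$$c:V\times V\to P,\qquad c':W\times W\to P .$$
The objects of $L$ are the algebras satisfying the following conditions.

1. If $c(x,y)=0=c(y,x)$, then $x=y$.
2. If $c(x_{n+1},x_n)=p$ for all $n<\omega$, then $p=0$.
3. There is a bijection $f:V\to W$ with $c'(fx,fy)=c(x,y)$ for all $x,y$.

The bijection $f$ is unique. To see this, let $g$ be a permutation of $V$ preserving $c$. Condition 2, applied to $x_n=g^nx$, gives $c(gx,x)=0$. Likewise $c(x,gx)=c(g^{-1}x,x)=0$. So $gx=x$ by condition 1.

The morphisms of $L$ are the homomorphisms commuting with $f$. By uniqueness of $f$, the subcategory $L$ is iso-full. After adjoining symbols for $f$ and $f^{-1}$, it is defined by implications between equations with countably many premises. Its limits and ℵ₁-filtered colimits are therefore computed on underlying sets, as they are in $K$.

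For well-orders $V,W$, let $B(V,W)$ be the algebra with $P=\{0,1\}$ in which $c$ and $c'$ are the characteristic functions of $<$. It satisfies conditions 1 and 2. It lies in $L$ exactly when $V\cong W$.

Now fix κ and a right adjoint $E:K\to\mathrm{Str}\,\Sigma$. We make two reductions.

*Every infinitary Σ-formula about $EB$ translates, uniformly in $B$, into an $L_{\infty\infty}$-formula about $B$.* On $\mathrm{Str}\,\Sigma$, the functor of elements of sort $s$ is representable, as is the functor of solutions of an atomic formula α. Since $E$ has a left adjoint, their composites with $E$ are represented by algebras $X_s$ and $X_\alpha$. An element of $EB$ of sort $s$ is thus a tuple in $B$, indexed by $X_s$, satisfying the equations that make it a homomorphism. The formula α holds of a family of such elements exactly when the corresponding map $\coprod_k X_{s_k}\to B$ factors through $X_\alpha$. This is an existential condition on the tuples. The translation extends to all formulas by induction.

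*For each $L_{\infty\infty}$-formula $\varphi(\bar p,\bar x,\bar y)$ there is a set $\Gamma_\varphi$ of $L_{\infty\infty}$-formulas in the language $\{<\}$ such that the truth of φ in $B(V,W)$ depends only on $\bar p$, the $\Gamma_\varphi$-type of $\bar x$ in $V$, and the $\Gamma_\varphi$-type of $\bar y$ in $W$.* This is the usual Feferman–Vaught induction. Atomic formulas, negations and conjunctions are clear. For $\exists\bar p'\bar x'\bar y'\,\psi$, take all formulas $\exists\bar x'\bigwedge t$ and $\exists\bar y'\bigwedge t'$, where $t$ and $t'$ range over the complete $\Gamma_\psi$-types in the respective variables.

There is only a set of $L_{\kappa\kappa}$-formulas over Σ. The order formulas obtained from them by these two reductions therefore lie in a single $L_{\nu\nu}$, with ν regular. Let $\theta=(2^\nu)^+$. By the downward Löwenheim–Skolem theorem, $(\theta,<)$ has an $L_{\nu\nu}$-elementary substructure $V$ of size $2^\nu$. Consider the inclusion
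$$m:B(V,\theta)\longrightarrow B(\theta,\theta).$$
By the two reductions, $Em$ is κ-elementary. The target of $m$ lies in $L$. Its source does not, because $|V|<\theta$. ∎

## 5. Proof of Theorem C

### Definitions

A *λ-presentable (∞,2)-category* is here a λ-presentable ∞-category $K$ with an action ⊗ of $\mathrm{Cat}_\infty$ that preserves colimits in each variable, such that $[1]\otimes-$ preserves λ-compact objects. Here $[1]=\{0<1\}$.

The action gives cotensors and hom-categories $K(X,B)$, whose underlying spaces are $\mathrm{Map}(X,B)$. Write $\mathrm{Nat}(f,g)$ for the mapping spaces of $K(X,B)$. The functor $K(-,B)$ sends colimits to limits. The functor $K(X,-)$ preserves limits, and preserves λ-filtered colimits if $X$ is λ-compact.

Locally λ-presentable order-enriched categories (in the enriched sense) and 2-categories (in the bicategorical sense) are the cases in which every $K(X,B)$ is a poset or an ordinary category. In the order-enriched case, $\mathrm{Nat}(f,g)$ is just the truth value of $f\le g$.

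Let $h:X\to Y$. Call $g:Y\to B$ *$h$-extended* if
$$\mathrm{Nat}(g,g')\to\mathrm{Nat}(gh,g'h)$$
is an equivalence for all $g'$. This says that $g$ is the left Kan extension of $gh$ along $h$.

An object $B$ is *Kan-injective* for $h$ if every $X\to B$ is equivalent to $gh$ for some $h$-extended $g$. The iso-full subcategory $\mathrm{LInj}(H)$ consists of the objects Kan-injective for all $h\in H$, and the morphisms between them that preserve $h$-extended maps for all $h\in H$. This agrees with [ASV] and [DLS].

The *inserter* $i:\mathrm{Ins}(u,v)\to B$ of $u,v:B\to C$ is the pullback of $C^{[1]}\to C\times C$ along $(u,v)$. We call $L$ *inserter-ideal* if, for all $u$ in $L$ and arbitrary $v$:

- $i$ lies in $L$;
- a morphism $s$ from an object of $L$ to $\mathrm{Ins}(u,v)$ lies in $L$ whenever $is$ does.

In the order-enriched case $i$ is monic, so the second clause follows from closure under pullbacks. For limit-closed subcategories we thus recover [ASV, Definition 4.1].

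A *coprojection* is a left adjoint with invertible counit. As in [ASV, Definition 4.7], $L$ is *closed under coprojections* if $p$ lies in $L$ whenever $pr\simeq r'q$ with $q$ in $L$ and $r,r'$ coprojections. In particular, $L$ then contains the target of every coprojection out of an object of $L$.

### Two recognition principles

Restriction along $h$ is fully faithful on $h$-extended maps. This gives the first principle.

> **(R1)** Let $\mathcal E$ be a class of $h$-extended maps $Y\to B$ whose restrictions give, up to equivalence, all maps $X\to B$. Then $B$ is Kan-injective for $h$, and every $h$-extended map into $B$ is equivalent to a member of $\mathcal E$.

The second principle concerns limits.

> **(R2)** Suppose that $h^*:K(Y,B)\to K(X,B)$ is the limit of a diagram of functors $h_j^*:K(Y_j,B_j)\to K(X_j,B_j)$. Suppose that each $B_j$ is Kan-injective for $h_j$, and that the transition functors preserve extended maps. Then $B$ is Kan-injective for $h$, and a map is $h$-extended if and only if its components are $h_j$-extended.

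Indeed, mapping spaces in a limit are limits of mapping spaces, so componentwise extended maps are extended. Each $h_j^*$ restricts to an equivalence from the $h_j$-extended maps to $K(X_j,B_j)$. Pass to the limit and apply (R1).

### Proof of (1) ⇒ (2)

These arguments follow those of [CS] and [ASV]. Fix $h:X\to Y$ in $H$.

*Limits.* Apply (R2).

*λ-filtered colimits.* Let $B=\operatorname{colim}B_j$ for a λ-filtered diagram in $L$. Then $K(Y,B)=\operatorname{colim}K(Y,B_j)$, and similarly for $X$. Mapping spaces in these colimits are colimits of mapping spaces. Hence the image in $B$ of an $h$-extended map into $B_j$ is $h$-extended. By (R1), $B$ is Kan-injective and all its $h$-extended maps arise in this way. So the cocone lies in $L$ and is a colimit there.

*Inserters.* A map $Y\to\mathrm{Ins}(u,v)$ is a pair $(g,\beta:ug\to vg)$. The space of morphisms $(g,\beta)\to(g',\beta')$ is the equaliser of
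$$\mathrm{Nat}(g,g')\rightrightarrows\mathrm{Nat}(ug,vg').$$
If $g$ is $h$-extended, then so is $ug$, and therefore so is $(g,\beta)$. Every pair $(f,\alpha)$ on $X$ extends to such a pair: first extend $f$ to $g$, and then extend α using that $ug$ is $h$-extended. By (R1), the inserter is Kan-injective, and $(g,\beta)$ is $h$-extended exactly when $g$ is. This gives both clauses.

*Coprojections.* Left adjoints preserve $h$-extended maps. Let $r:C\to B$ be a coprojection with right adjoint $s$, where $C\in L$. Given $f:X\to B$, choose an $h$-extended $g$ with $gh\simeq sf$. Then $rg$ is $h$-extended and restricts to $f$. By (R1), $B$ is Kan-injective and all its $h$-extended maps have this form. If $pr\simeq r'q$ with $q$ in $L$, then $prg\simeq r'qg$ is $h$-extended. So $p$ lies in $L$. This last argument works for any class $H$. ∎

### Exact squares

Let $h:X\to Y$ and $h':X'\to Y'$. A morphism $\sigma:h\to h'$ of the arrow category $\mathrm{Arr}(K)$ is a square with sides $a:X\to X'$ and $b:Y\to Y'$. Let $B$ be Kan-injective for $h$ and $h'$. Call σ *exact for $B$* if $gb$ is $h$-extended whenever $g:Y'\to B$ is $h'$-extended. In the order-enriched setting, Kan-injectivity with respect to squares was studied in [AS].

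For an iso-full $M\subseteq K$, define an iso-full subcategory $\mathcal W(M)\subseteq\mathrm{Arr}(K)$. Its objects are the $h$ with $M\subseteq\mathrm{LInj}(h)$. Its morphisms are the squares exact for all objects of $M$. By (R2), $\mathcal W(M)$ is closed under colimits.

Call an arrow *small* if its source and target are λ-compact. Small arrows are λ-compact in $\mathrm{Arr}(K)$. The next lemma expresses exactness of a square by Kan-injectivity for a single morphism.

**Lemma 5.1.** *For every square $\sigma:h\to h'$ between small arrows there is a small arrow $k$ with the following properties. An object of $\mathrm{LInj}(h,h')$ is Kan-injective for $k$ if and only if σ is exact for it. Morphisms of $\mathrm{LInj}(h,h')$ between such objects lie in $\mathrm{LInj}(k)$.*

*Proof.* Form the λ-compact cocomma objects
$$P=X'\sqcup_X([1]\otimes X)\sqcup_XY,\qquad Q=Y'\sqcup_Y([1]\otimes Y).$$
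Maps $P\to B$ are triples $(f,e,\alpha:fa\to eh)$, and maps $Q\to B$ are triples $(g,e,\beta:gb\to e)$. Here $f:X'\to B$, $g:Y'\to B$ and $e:Y\to B$. Let $k:P\to Q$ be the canonical map, so that
$$k^*(g,e,\beta)=(gh',e,\beta h).$$
On mapping spaces, $k^*$ is
$$\mathrm{Nat}(g,g')\times_{\mathrm{Nat}(gb,e')}\mathrm{Nat}(e,e')\longrightarrow \mathrm{Nat}(gh',g'h')\times_{\mathrm{Nat}(gbh,e'h)}\mathrm{Nat}(e,e').$$

Suppose that σ is exact for $B$. If $g$ is $h'$-extended, then $gb$ is $h$-extended, and the displayed map is an equivalence. So $(g,e,\beta)$ is $k$-extended. Every $(f,e,\alpha)$ extends to such a triple, by extending first $f$ and then α. By (R1), $B$ is Kan-injective for $k$, and the $k$-extended triples are exactly those with $g$ being $h'$-extended. This also proves the claim about morphisms.

Conversely, suppose that $B$ is Kan-injective for $k$. Let $g$ be $h'$-extended, and put $f=gh'$. Choose an $h$-extended $e$ and an equivalence $\alpha:fa\to eh$. Let $z$ be a $k$-extended triple restricting to $(f,e,\alpha)$. Naturally in $z'=(g',e',\beta')$, we have
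$$\begin{aligned}\mathrm{Nat}(z,z')&\simeq \mathrm{Nat}(f,g'h')\times_{\mathrm{Nat}(fa,e'h)}\mathrm{Nat}(e,e')\\ &\simeq\mathrm{Nat}(f,g'h')\simeq\mathrm{Nat}(g,g')\simeq\mathrm{Nat}\big((g,gb,\mathrm{id}),z'\big).\end{aligned}$$
By the Yoneda lemma, $z\simeq(g,gb,\mathrm{id})$. Comparing second components gives $gb\simeq e$, so $gb$ is $h$-extended. ∎

### Proof of (2) ⇒ (1)

By Theorem A, $L$ is λ-presentable and the inclusion has a left adjoint $F$. Let $T$ be the induced monad and η its unit. Then $T$ preserves λ-filtered colimits, and $F$ preserves λ-compact objects.

Let $H$ be a set of representatives of the small arrows in $\mathcal W(L)$, and put $L'=\mathrm{LInj}(H)$. Then $L\subseteq L'$, and we must prove equality. The definition of $H$ and Lemma 5.1 give:

> **(S)** Every small arrow in $\mathcal W(L)$, and every morphism of $\mathcal W(L)$ between small arrows, lies in $\mathcal W(L')$.

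**Step 1.** *For $B\in L$, the $\eta_X$-extended maps $TX\to B$ are exactly the morphisms of $L$. Consequently $\eta:K\to\mathrm{Arr}(K)$ takes values in $\mathcal W(L)$.*

This adapts the inserter argument of [ASV, Theorem 4.11]. Let $g,g':TX\to B$ with $g$ in $L$, and let $i$ be their inserter. Then $\mathrm{Nat}(g,g')$ is the space of sections of $i$. Since $L$ is inserter-ideal, $i$ and all its sections lie in $L$. By adjunction, the space of sections is equivalent to the space of lifts of $\eta_X$ through $i$, which is $\mathrm{Nat}(g\eta_X,g'\eta_X)$. So $g$ is $\eta_X$-extended. Now apply (R1).

**Step 2.** *Approximating the units by small arrows.*

Let $X$ be λ-compact. Let $\mathcal J$ be the category of factorisations
$$X\xrightarrow{h}Y\xrightarrow{t}TX$$
of $\eta_X$ with $Y$ λ-compact. It is λ-filtered, and the colimit of the objects $Y$ is $TX$. Since λ is uncountable, $\mathcal J$ has colimits of ω-chains, computed in $K$. Call a factorisation *good* if the square $(\mathrm{id},t):h\to\eta_X$ lies in $\mathcal W(L)$.

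We claim that every object of $\mathcal J$ maps to a good one.

For any factorisation, with $Y$ not necessarily λ-compact, define objects of $L$ by
$$M_Y=F\big(([1]\otimes X)\sqcup_XY\big),\qquad N_Y=FX\sqcup_{FY}F([1]\otimes Y).$$
The first pushout uses the endpoint $1$. The second is formed in $L$, using the endpoint $0$ and the map $FY\to FX$ adjoint to $t$. Let $\varphi_Y$ be the composite $M_Y\to F([1]\otimes Y)\to N_Y$.

For $B\in L$, the $L$-morphisms $N_Y\to B$ are the triples $(g,e,\beta:gt\to e)$ with $g:TX\to B$ in $L$. The $L$-morphisms $M_Y\to B$ are the triples $(f,e,\alpha:f\to eh)$. Precomposition with $\varphi_Y$ is
$$(g,e,\beta)\longmapsto(g\eta_X,e,\beta h).$$
Since $g\mapsto g\eta_X$ is an equivalence, $\varphi_Y$ is invertible if and only if $gt$ is $h$-extended for every $L$-morphism $g$ out of $TX$. By Step 1 and (R1), for $Y\in\mathcal J$ this says precisely that the factorisation is good. Step 1 also shows that $\varphi_{TX}$ is invertible.

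The functor $Y\mapsto\varphi_Y\in\mathrm{Arr}(L)$ preserves filtered colimits, so $\varphi_{TX}=\operatorname{colim}_{\mathcal J}\varphi_Y$. For $Y\in\mathcal J$, both $M_Y$ and $N_Y$ are λ-compact in $L$.

Given $Y_n\in\mathcal J$, the map $\varphi_{Y_n}\to\varphi_{TX}$ factors through the identity arrow of $N_{Y_n}$, because $\varphi_{TX}$ is invertible. By compactness, there is $Y_n\to Y_{n+1}$ in $\mathcal J$ such that $\varphi_{Y_n}\to\varphi_{Y_{n+1}}$ already factors through this identity arrow. Start from any $Y_0$ and put $Y=\operatorname{colim}_nY_n\in\mathcal J$. Then $\varphi_Y$ is a colimit of invertible arrows, so it is invertible. This proves the claim.

The good factorisations therefore form a cofinal λ-filtered full subcategory of $\mathcal J$, and $\eta_X$ is the colimit of their arrows $h$.

**Step 3.** *The functor $\eta:K\to\mathrm{Arr}(K)$ takes values in $\mathcal W(L')$.*

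Let $(h',t')$ be a good factorisation of $\eta_{X'}$. By (R1), the $h'$-extended maps into objects of $L$ are the maps $gt'$ with $g$ in $L$. Consequently:

> **(†)** A square $h\to h'$ lies in $\mathcal W(L)$ whenever its composite with $h'\to\eta_{X'}$ does.

Let $X$ be λ-compact. By (†), the diagram of good factorisations of $\eta_X$ lies in $\mathcal W(L)$. By (S), it lies in $\mathcal W(L')$. Hence $\eta_X$ is its colimit in $\mathcal W(L')$.

Next let $X\to X'$ be a morphism of λ-compact objects, and let $(h,t)$ be good for $X$. The composite $h\to\eta_X\to\eta_{X'}$ lies in $\mathcal W(L)$. Since $h$ is small, it factors through some good $h'\to\eta_{X'}$. By (†) and (S), the square $h\to h'$ lies in $\mathcal W(L')$, and therefore so does the composite. This holds for every leg of the colimit cocone of $\eta_X$, so $\eta_X\to\eta_{X'}$ lies in $\mathcal W(L')$.

For arbitrary $X$, the arrow $\eta_X$ is the colimit of the $\eta_{X_0}$ over all $X_0\to X$ with $X_0$ λ-compact. By what we have shown, this is a colimit in $\mathcal W(L')$. For any $X\to X'$, each composite $\eta_{X_0}\to\eta_X\to\eta_{X'}$ is a leg of the corresponding cocone for $X'$. Hence $\eta_X\to\eta_{X'}$ lies in $\mathcal W(L')$.

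**Step 4.** *$L'\subseteq L$.*

Let $B\in L'$, and write $\eta=\eta_B$. By Step 3 there are an η-extended map $a_B:TB\to B$ and an equivalence $\varepsilon:a_B\eta\to\mathrm{id}$. The identity of $TB$ is η-extended by Step 1. So there is $u:\mathrm{id}\to\eta a_B$ with $u\eta=(\eta\varepsilon)^{-1}$. This is one triangle identity.

Since ε is invertible, the interchange law gives $\varepsilon a_B\eta=a_B\eta\varepsilon$. Therefore $\varepsilon a_B\circ a_Bu$ restricts along η to the identity. As $a_B$ is η-extended, it is the identity. This is the other triangle identity. Thus $a_B$ is a coprojection out of $TB\in L$, and $B\in L$.

Finally, let $p:B\to B'$ lie in $L'$. By Step 3, $p$ preserves $\eta_B$-extended maps, and the square $\eta_B\to\eta_{B'}$ is exact for $B'$. Thus both $p\,a_B$ and $a_{B'}\,Tp$ are $\eta_B$-extended. Both restrict to $p$, so
$$p\,a_B\simeq a_{B'}\,Tp .$$
Since $Tp$ lies in $L$, closure under coprojections puts $p$ in $L$. ∎

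**Corollary 5.2.** *Let λ be uncountable and $K$ a λ-presentable order-enriched category. The categories of algebras of Kock–Zöberlein monads on $K$ that preserve λ-filtered colimits are exactly the subcategories $\mathrm{LInj}(H)$, with $H$ a set of morphisms between λ-compact objects.*

*Proof.* By [ASV, Theorem 4.11], a subcategory is the category of algebras of a Kock–Zöberlein monad if and only if it is reflective, inserter-ideal and closed under coprojections. Being monadic, it is then closed under limits. It is closed under λ-filtered colimits exactly when the monad preserves them. Apply Theorems A and C. ∎

## 6. Proof of Theorem D

We use Johnstone's poset [J], namely $\mathbb J=\mathbb N\times(\mathbb N\cup\{\infty\})$ with
$$(m,n)\le(m',n')\iff (m=m'\text{ and }n\le n')\ \text{ or }\ (n'=\infty\text{ and }n\le m').$$
The elements $(m,\infty)$ are maximal. A directed subset without a greatest element is an infinite subset of one column $\{m\}\times\mathbb N$, and its join is $(m,\infty)$. So $\mathbb J$ has directed joins.

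A *$\mathbb J$-family* in a poset $B$ is a monotone map $f:\mathbb J\to B$ such that
$$f(m,\infty)=\bigvee_{n<\infty}f(m,n)\qquad\text{for all }m .$$
Let $L$ consist of the posets in which all ω-chains and all $\mathbb J$-families have joins, and the monotone maps preserving both kinds of joins. This subcategory is iso-full.

*Inserters and weighted limits.* Let $u:B\to C$ lie in $L$, and let $v:B\to C$ be monotone. The inserter $\{x:ux\le vx\}$ is closed in $B$ under every join that $u$ preserves. It is therefore closed under joins of ω-chains. So its $\mathbb J$-families are $\mathbb J$-families in $B$, and it contains their joins too. Hence $L$ is inserter-ideal.

In products, joins are computed coordinatewise. Every weighted limit of a diagram in $L$ is cut out of a product by inequalities between morphisms of $L$. So $L$ is closed under weighted limits.

*ℵ₁-filtered colimits.* Let $B=\operatorname{colim}B_j$ in $\mathsf{Pos}$, for an ℵ₁-filtered diagram in $L$. Countably many elements of $B$, together with the inequalities between them, lift to some stage. Suppose that a countable subset of $B_j$ has a join preserved by all transition maps. Then its image is a join in $B$, because any upper bound in $B$ lifts to an upper bound at a later stage.

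It follows that $B$ has joins of ω-chains, computed at the stages. A $\mathbb J$-family in $B$ lifts to a monotone map at some stage, and its countably many defining equations hold at a later stage. So it also has a join computed at a stage. Hence the cocone lies in $L$ and is a colimit there.

*Failure of closure under coprojections.* Let $C$ be the poset of ideals (nonempty directed down-sets) of $\mathbb J$. Joins of ω-chains in $C$ are unions.

Let $f$ be a $\mathbb J$-family in $C$, and let $x\in\bigcup_jf(j)$. Then $x\in f(m,n)$ for some $m$ and some finite $n$. Hence $x\in f(m',\infty)$ for all $m'\ge n$. Any two elements of $\bigcup_jf(j)$ therefore lie in a common ideal $f(m',\infty)$. So the union is an ideal, and it is the join of $f$. Thus $C\in L$.

The map $\bigvee:C\to\mathbb J$ is a coprojection, with right adjoint $x\mapsto{\downarrow}x$. But $\mathbb J\notin L$, because its identity map is a $\mathbb J$-family with no upper bound.

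Every $\mathrm{LInj}(H)$ is closed under coprojections, as shown in Section 5. So $L$ is not of this form. ∎
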